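\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}

\title{A short proof of Gorsky's formula\\ for pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Gorsky's formula for the $S_k$-equivariant Euler characteristics of the moduli spaces of hyperelliptic curves of genus $g\ge2$ with $k$ marked points. Choosing two points $0,\infty$ on the quotient line doubles the Euler characteristic, and leaves only the changes of variables $(x,y)\mapsto(ax,by)$. Burnside's lemma for four explicit finite abelian groups then gives a one-line formula, whose expansion is Gorsky's.
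\end{abstract}

\section{Introduction}

Fix $g\ge2$. Let $\cH_{g,k}$ be the coarse moduli space of smooth complex hyperelliptic curves of genus $g$ with $k$ distinct ordered marked points. Let $\ch$ be the Frobenius characteristic, which sends the irreducible $S_k$-module indexed by $\lambda$ to the Schur function $s_\lambda$. Put
\[
\chi^{S_k}(\cH_{g,k})=\sum_q(-1)^q\ch H^q(\cH_{g,k};\Q),
\qquad
Z_g=\sum_{k\ge0}t^k\chi^{S_k}(\cH_{g,k}).
\]
Write $p_d$ for the $d$th power sum and $\varphi$ for Euler's function, and abbreviate
\[
P_d=1+p_dt^d,\qquad U_{N,n}=P_n^{-N/n},\qquad V_{N,n}=P_n^{N/n}P_{2n}^{-N/n}.
\]

\begin{theorem}[Gorsky {\cite[Theorem 2]{G08}}]\label{gorsky}
With all sums taken over $n>1$,
\begin{align*}
Z_g={}&-\frac{P_1^{2-2g}+P_1^{2g+2}P_2^{-2g}}{2\cdot2g(2g+1)(2g+2)}
+\sum_{n\mid2g+1}\frac{\varphi(n)}{2(2g+1)}\bigl(P_1^3U_{2g+1,n}+P_1P_2V_{2g+1,n}\bigr)\\
&-\sum_{\substack{n\mid g+1\\ n\ \mathrm{even}}}\frac{\varphi(n)}{4(2g+2)}\bigl(P_1^4+P_2^2\bigr)U_{2g+2,n}
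-\sum_{\substack{n\mid g+1\\ n\ \mathrm{odd}}}\frac{\varphi(n)}{4(2g+2)}\bigl(P_1^4U_{2g+2,n}+P_2^2V_{2g+2,n}\bigr)\\
&+\sum_{\substack{n\mid2g+2\\ n\nmid g+1}}\frac{\varphi(n)}{2(2g+2)}P_1^2P_2U_{2g+2,n}
-\sum_{\substack{n\mid g\\ n\ \mathrm{odd}}}\frac{\varphi(n)}{8g}P_1^2\bigl(U_{2g,n}+V_{2g,n}\bigr)\\
&+\sum_{\substack{n\mid2g\\ n\ \mathrm{even}}}(-1)^{2g/n-1}\frac{\varphi(n)}{4g}P_1^2V_{2g,n}.
\end{align*}
\end{theorem}

The display in the preprint \cite{G08} has a minus sign before the last sum. That is a misprint. Case~9 of the proof there has the sign given here, and the printed sign would give $\chi(\cH_{2,0})=3/4$.

\paragraph{Previous work.}
Earlier results covered genus two \cite{Ge02,G07}, genus three \cite{BG}, the range $k\le7$ \cite{Be}, and the non-equivariant Euler characteristic \cite{Bi}. The only proof of the full formula that I know is Gorsky's. It has four parts:
\begin{enumerate}
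\item a formula for configuration spaces modulo a finite group, derived in \cite{G07} from Getzler's work \cite{Ge95}, and later proved more simply in \cite[Theorem 2.5]{G14} with the Lefschetz fixed point theorem;
\item a stratification of $\cH_{g,0}$ by automorphism groups, and a resummation in terms of orbifold Euler characteristics of moduli spaces of pairs (curve, automorphism);
\item the orbifold Euler characteristics of spaces of symmetric configurations in $\C^*$ and, as a separate input, that of $\cH_{g,0}$;
\item a division of the automorphisms into nine cases, with the symmetry factor and the orbit structure determined in each.
\end{enumerate}
The same method is applied to $\mathcal M_{g,k}$ in \cite{G14}, and a related one to the weight zero cohomology of $\cH_{g,k}$ in \cite{BCK}.

\paragraph{What is new.}
We prove the following uniform version of the formula directly. For $i\in\{0,1\}$ and $j\in\{2g+1,2g+2\}$ put $N=j-i$ and
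\[
A_{ij}=\{(a,b)\in(\C^*)^2:\ a^i=b^2=a^j\}.
\]
This group has order $2N$, since $a$ is any $N$th root of unity and $b$ is either square root of $a^i$. For $\tau=(a,b)\in A_{ij}$, let $n$ be the order of $a$ and $\ell$ the order of $\tau$. For $s\in\{i,j\}$ put
\[
E_s=\begin{cases}
P_1&\text{if $s$ is odd},\\
P_1^2&\text{if $s$ is even and $b=a^{s/2}$},\\
P_2&\text{if $s$ is even and $b=-a^{s/2}$}.
\end{cases}
\]

\begin{theorem}\label{main}
For every $g\ge2$,
\begin{equation}\label{eq:main}
Z_g=\frac12\sum_{i,j}\frac1{2N}\sum_{\tau\in A_{ij}}(-1)^{N/n-1}\,E_iE_j\,P_n^{N/n}P_\ell^{-2N/\ell}.
\end{equation}
\end{theorem}

The idea is to choose the points $0$ and $\infty$ on the quotient line of \emph{every} curve, before looking at any automorphism. This replaces the moduli space by quotients of explicit varieties by the groups $A_{ij}$. The proof needs no orbifold Euler characteristics, no stratification by automorphism groups, no classification of automorphisms and no Lefschetz theorem. One calculation handles all $\tau$, including the identity and the hyperelliptic involution. So the first coefficient in Theorem~\ref{gorsky}, an input in \cite{G08}, comes out along with the others.

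Section~\ref{sec:rules} proves three elementary counting rules, and Section~\ref{sec:proof} proves Theorem~\ref{main}. Section~\ref{sec:expand} collects equal terms in \eqref{eq:main} to obtain Theorem~\ref{gorsky}.

\paragraph{Borrowed ideas.}
The doubling in Step~1 below is an instance of the classical identity $\chi(G/T)=|W|$ for a maximal torus $T$ with Weyl group $W$ \cite{HS}. For the general idea of replacing a quotient by $G$ with one by $T$, compare \cite{Ma}. Rule (C) is P\'olya's count of invariant colourings, carried out with Euler characteristics. It takes the place of the Getzler--Gorsky configuration formula. The substitution $w=x^n$ and the division by one root in Step~2 also occur in \cite[Lemmas 2 and 3]{G08}. We prove each of these in the form used.

\section{Three counting rules}\label{sec:rules}

Varieties are complex and quasi-projective, and may be reducible. We use two standard properties of the Euler characteristic \cite[\S4.1]{D}. It is additive over finite partitions into locally closed subvarieties. It is also multiplicative: if all fibres of a morphism $X\to Y$ have Euler characteristic $c$, then $\chi(X)=c\,\chi(Y)$. In particular, bijective morphisms preserve $\chi$.

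\medskip\noindent
\textbf{(A)} \emph{The variety $F(X,k)$ of ordered $k$-tuples of distinct points of $X$ has Euler characteristic $\chi(X)(\chi(X)-1)\cdots(\chi(X)-k+1)$.}

Indeed, the fibres of $F(X,k)\to F(X,k-1)$ are copies of $X$ with $k-1$ points removed.

\medskip\noindent
\textbf{(B)} (Burnside's lemma.) \emph{If a finite group $G$ acts on $X$, then $\chi(X/G)=\frac1{|G|}\sum_{\tau\in G}\chi(X^\tau)$.}

Indeed, every fibre of $\{(\tau,x):\tau x=x\}\to X/G$ has exactly $|G|$ points.

\medskip
Let $\kappa=(k_1,\dots,k_r)$ be a tuple of nonnegative integers with sum $k$, and let $S_\kappa=S_{k_1}\times\dots\times S_{k_r}$. A \emph{$\kappa$-colouring} of $X$ is a tuple of disjoint subsets of sizes $k_1,\dots,k_r$, that is, a point of $F(X,k)/S_\kappa$. The variable $t$ only records degree, so we set $t=1$. We evaluate symmetric functions in variables $z_1,\dots,z_r$, so that $P_d=1+z_1^d+\dots+z_r^d$. Write $[z^\kappa]$ for the coefficient of $z_1^{k_1}\cdots z_r^{k_r}$.

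\medskip\noindent
\textbf{(C)} \emph{Let $\tau$ be an automorphism of $X$ of finite order, and let $X_d$ be the set of points of exact period $d$. The variety of $\tau$-invariant $\kappa$-colourings of $X$ has Euler characteristic $[z^\kappa]\prod_dP_d^{\chi(X_d)/d}$.}

For $\tau=1$, the Euler characteristic is $\chi(F(X,k))/(k_1!\cdots k_r!)$, because $S_\kappa$ acts freely. By (A) and the multinomial theorem this equals $[z^\kappa]P_1^{\chi(X)}$. In general, an invariant colouring amounts to a colouring of each orbit space $X_d/\langle\tau\rangle$, in which every point counts $d$ times. This orbit space has Euler characteristic $\chi(X_d)/d$. Apply the first case to it with the variables $z_1^d,\dots,z_r^d$, and multiply over $d$.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $\kappa$. We compare the coefficients of $z^\kappa$ in \eqref{eq:main}. For any $S_k$-module $K$, Young's rule says that $[z^\kappa]\ch K=\dim K^{S_\kappa}$ \cite[I.7]{Mac}. The rational cohomology of a quotient by a finite group is the invariant part of the cohomology. Hence
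\[
[z^\kappa]Z_g=\chi(M),\qquad\text{where } M=\cH_{g,k}/S_\kappa .
\]
The points of $M$ are the isomorphism classes of hyperelliptic curves with a $\kappa$-colouring.

Let $W_{ij}$ be the variety of squarefree polynomials of the form
\[
f(x)=x^i+c_{i+1}x^{i+1}+\dots+c_{j-1}x^{j-1}+x^j .
\]
Let $C_f$ be the smooth projective curve $y^2=f(x)$, which has genus $g$. Let $Y_{ij}$ be the variety of pairs consisting of $f\in W_{ij}$ and a $\kappa$-colouring of $C_f$. The map $(x,y)\mapsto(ax,by)$ carries $y^2=f(x)$ to $y^2=b^2f(x/a)$. In this way $A_{ij}$ acts on $W_{ij}$ and on $Y_{ij}$.

\subsection*{Step 1. Every fibre of $\bigsqcup_{i,j}Y_{ij}/A_{ij}\to M$ has Euler characteristic $2$.}

Fix a coloured curve $C$, and let $\Gamma$ be its finite group of colour-preserving automorphisms. The double cover $C\to L\cong\PP^1$ is unique, so $\Gamma$ acts on $L$.

Let $R_{ij}$ be the set of isomorphisms from $C$ to the curves $C_f$ with $f\in W_{ij}$. It is a variety: once an equation of $C$ is fixed, it is locally closed in the algebraic group of substitutions
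\[
(x,y)\mapsto\Bigl(\frac{\alpha x+\beta}{\gamma x+\delta},\ \frac{y}{(\gamma x+\delta)^{g+1}}\Bigr).
\]
It carries commuting actions of $\Gamma$ and $A_{ij}$. Put $Q=\bigsqcup R_{ij}/A_{ij}$. Transporting the colouring maps $R_{ij}$ onto the part of $Y_{ij}$ above $[C]\in M$. Two isomorphisms have the same image exactly when they differ by an element of $\Gamma$. So $Q/\Gamma$ maps bijectively to our fibre.

Next, an isomorphism $C\to C_f$ makes $x$ a coordinate on $L$. Taking its zero and its pole gives a $\Gamma$-equivariant morphism $Q\to F(L,2)$. This morphism is also bijective. Indeed, given the zero and the pole, $C$ has an equation $y^2=f(x)$ with $f$ squarefree, and the functions $x,y$ are unique up to a scaling $(ax,by)$. The lowest and highest terms $c_ix^i$ and $c_jx^j$ of $f$ have $i\in\{0,1\}$ and $j\in\{2g+1,2g+2\}$. The scaled polynomial lies in $W_{ij}$ exactly when
\[
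a^i=b^2c_i,\qquad a^j=b^2c_j .
\]
These equations are solvable (take $a^N=c_j/c_i$), and their solutions form one coset of $A_{ij}$.

The fibre therefore has the same Euler characteristic as $F(L,2)/\Gamma$. An element $\sigma\in\Gamma$ has finite order, so it fixes either all of $L$ or exactly two points. In both cases $\chi(L^\sigma)=2$. By (A), its fixed set $F(L^\sigma,2)$ in $F(L,2)$ has Euler characteristic $2$. By (B), $\chi(F(L,2)/\Gamma)=2$, as claimed.

\medskip
Multiplicativity and (B) now give
\begin{equation}\label{eq:burnside}
\chi(M)=\frac12\sum_{i,j}\chi(Y_{ij}/A_{ij})=\frac12\sum_{i,j}\frac1{2N}\sum_{\tau\in A_{ij}}\chi(Y_{ij}^\tau).
\end{equation}
Fix $\tau=(a,b)\in A_{ij}$. It remains to examine the base and the fibres of $Y_{ij}^\tau\to W_{ij}^\tau$.

\subsection*{Step 2. The base has Euler characteristic $(-1)^{N/n-1}$.}

The element $\tau$ multiplies the coefficient $c_s$ by $b^2a^{-s}=a^{i-s}$. So, with $m=N/n$, the polynomials in $W_{ij}^\tau$ are
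\[
f(x)=x^i(x^n+w_1)\cdots(x^n+w_m),\qquad w_1,\dots,w_m\text{ distinct},\quad w_1\cdots w_m=1 .
\]
The variety of such tuples $(w_1,\dots,w_m)$ maps $m!$-to-one onto $W_{ij}^\tau$. The ratios $(w_2/w_1,\dots,w_m/w_1)$ map it $m$-to-one onto $F(\C\setminus\{0,1\},m-1)$. Since $\chi(\C\setminus\{0,1\})=-1$, rule (A) gives
\[
m!\,\chi(W_{ij}^\tau)=m\cdot(-1)^{m-1}(m-1)!,\qquad\text{so}\qquad\chi(W_{ij}^\tau)=(-1)^{m-1}.
\]

\subsection*{Step 3. Every fibre has Euler characteristic $[z^\kappa]\,E_iE_jP_n^{N/n}P_\ell^{-2N/\ell}$.}

The fibre over $f$ consists of the $\kappa$-colourings of $C_f$ invariant under $(x,y)\mapsto(ax,by)$. We apply (C), reading off the periods from the coordinates.
\begin{itemize}
\item Over $x=0$ take $s=i$, and over $x=\infty$ take $s=j$. If $s$ is odd, there is one point, and it is fixed. If $s$ is even, there are two points, given by $y/x^{s/2}=\pm1$, and $\tau$ multiplies this value by $b/a^{s/2}$. The factor is $E_s$ in each case.
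\item The $N$ points with $x\in\C^*$ and $y=0$ have period $n$. The factor is $P_n^{N/n}$.
\item All other points have $x,y\in\C^*$, and so have period $\ell$. They form an unramified double cover of $\C^*$ minus $N$ points, which has Euler characteristic $-2N$. The factor is $P_\ell^{-2N/\ell}$.
\end{itemize}

By multiplicativity, $\chi(Y_{ij}^\tau)$ is the product of the numbers found in Steps 2 and 3. Substituting it into \eqref{eq:burnside} proves Theorem~\ref{main}. \qed

\section{Collecting terms: proof of Theorem \ref{gorsky}}\label{sec:expand}

For each $n\mid N$ there are $\varphi(n)$ values of $a$ of order $n$, and each has two values of $b$. Since $b^{2n}=a^{in}=1$, we have $b^n=\pm1$. If $b^n=1$, then $\ell=n$ and $P_n^{N/n}P_\ell^{-2N/\ell}$ is $U=U_{N,n}$. If $b^n=-1$, then $\ell=2n$ and it is $V=V_{N,n}$. The table lists the summand of \eqref{eq:main}, added over the two values of $b$.
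\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l|l}
(i,j)&N&b&\text{divisor $n$ of $N$}&\text{sum over $b$}\\\hline
(0,2g+1)&2g+1&\pm1&\text{any}&P_1^3U+P_1P_2V\\
(1,2g+2)&2g+1&\pm a^{g+1}&\text{any}&P_1^3U+P_1P_2V\\\hline
(0,2g+2)&2g+2&\pm1&n\mid g+1,\ n\text{ even}&-(P_1^4U+P_2^2U)\\
&&&n\mid g+1,\ n\text{ odd}&-(P_1^4U+P_2^2V)\\
&&&n\nmid g+1&2P_1^2P_2U\\\hline
(1,2g+1)&2g&\pm\sqrt a&n\text{ odd}&-P_1^2(U+V)\\
&&&n\text{ even}&(-1)^{2g/n-1}\,2P_1^2V
\end{array}
\]
In the fifth row $n$ is even, $N/n$ is odd and $a^{g+1}=-1$. In the last row $b^n=a^{n/2}=-1$.

Multiply each entry by $\varphi(n)/(4N)$. The terms with $n>1$ are the six sums of Theorem~\ref{gorsky}, in order, with the first two rows combined. The value $n=1$ occurs in rows 1, 2, 4 and 6. Each of these entries is then $\pm(P_1^{2-2g}+P_1^{2g+2}P_2^{-2g})$, and the total coefficient is
\[
\frac14\Bigl(\frac2{2g+1}-\frac1{2g+2}-\frac1{2g}\Bigr)=-\frac1{2\cdot2g(2g+1)(2g+2)} .
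\]
This is the first term of Theorem~\ref{gorsky}. \qed

\paragraph{Example.}
For $g=2$ the formula reads
\begin{align*}
Z_2={}&-\frac1{240}\Bigl(\frac1{P_1^2}+\frac{P_1^6}{P_2^4}\Bigr)
+\frac25\Bigl(\frac{P_1^3}{P_5}+\frac{P_1P_2P_5}{P_{10}}\Bigr)
-\frac1{12}\Bigl(\frac{P_1^4}{P_3^2}+\frac{P_2^2P_3^2}{P_6^2}\Bigr)\\
&+\frac1{12}\frac{P_1^2}{P_2^2}+\frac16\frac{P_1^2P_2}{P_6}
-\frac18\frac{P_1^2P_2^2}{P_4^2}+\frac14\frac{P_1^2P_4}{P_8}.
\end{align*}
This agrees term by term with \cite[Theorem 2]{G07}, which was obtained by listing all automorphism groups in genus two. The last two terms confirm the sign of the last sum in Theorem~\ref{gorsky}.

\begin{thebibliography}{99}

\bibitem{Be} J. Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. 14 (2009), 259--296.

\bibitem{Bi} G. Bini, \emph{The Euler characteristics of $\cH_{g,n}$}, Topology Appl. 155 (2007).

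\bibitem{BG} G. Bini and G. van der Geer, \emph{The Euler characteristic of local systems on the moduli of genus 3 hyperelliptic curves}, Math. Ann. 332 (2005); arXiv:math/0405427.

\bibitem{BCK} M. Brandt, M. Chan and S. Kannan, \emph{On the weight zero compactly supported cohomology of $\cH_{g,n}$}, arXiv:2307.01819.

\bibitem{D} A. Dimca, \emph{Sheaves in Topology}, Universitext, Springer, 2004.

\bibitem{Ge95} E. Getzler, \emph{Mixed Hodge structures of configuration spaces}, arXiv:alg-geom/9510018.

\bibitem{Ge02} E. Getzler, \emph{Euler characteristics of local systems on $\mathcal M_2$}, Compositio Math. 132 (2002); arXiv:math/9909171.

\bibitem{G07} E. Gorsky, \emph{On the $S_n$-equivariant Euler characteristic of $M_{2,n}$}, arXiv:0707.2662.

\bibitem{G08} E. Gorsky, \emph{On the $S_n$-equivariant Euler characteristic of moduli spaces of hyperelliptic curves}, arXiv:0804.2948.

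\bibitem{G14} E. Gorsky, \emph{The equivariant Euler characteristic of moduli spaces of curves}, Adv. Math. 250 (2014); arXiv:0906.0841.

\bibitem{HS} H. Hopf and H. Samelson, \emph{Ein Satz \"uber die Wirkungsr\"aume geschlossener Liescher Gruppen}, Comment. Math. Helv. 13 (1941), 240--251.

\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Ma} S. Martin, \emph{Symplectic quotients by a nonabelian group and by its maximal torus}, arXiv:math/0001002.

\end{thebibliography}

\end{document}
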